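\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{\sc Remark}
\newcommand{\loc}{{\rm loc}}

\begin{document}

\title[Heat kernel for form-bounded drifts]{Heat kernel of the Laplacian with singular drift, at and beyond the critical borderline}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two-sided heat kernel bounds and the parabolic Harnack inequality for diffusion operators with a general form-bounded drift. The heat kernel is comparable to a Gaussian times a weight, which for time-independent coefficients is determined by the invariant density. The bounds hold at the critical form-bound $\delta=4$ and beyond it. For time-independent drifts we find, in every dimension $d\geq 3$, the threshold at which they break down.
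\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Introduction}
We study the heat kernel of $\Lambda=-\Delta+b\cdot\nabla$ in $\mathbb R^d$, $d\geq3$, that is, the transition density of the diffusion
$$
X_t=x-\int_0^tb(X_s)ds+\sqrt2B_t .
$$
The drift is only assumed to be form-bounded, written $b\in\mathbf F_\delta$:
\begin{equation}\label{fb}
\|b\varphi\|_2^2\leq\delta\|\nabla\varphi\|_2^2+c_\delta\|\varphi\|_2^2\quad\text{for all }\varphi\in C_c^\infty .
\end{equation}
This class contains $L^d$, weak $L^d$ and the scaling-invariant Morrey classes of exponent greater than $2$. Its model element is the Hardy drift $b(x)=\gamma|x|^{-2}x$, for which $\delta=4\gamma^2/(d-2)^2$. For $\gamma<d-2$ the corresponding heat kernel has the form
\begin{equation}\label{hardy}
t^{-\frac d2}e^{-c\frac{|x-y|^2}{t}}\Bigl(1\wedge\frac{|y|}{\sqrt t}\Bigr)^{-\gamma},
\end{equation}
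with different constants in the upper and lower bounds, see \cite{MNS}. So the usual Gaussian bounds can fail however small $\delta$ is.

For $\delta<4$ the operator $\Lambda$ generates a semigroup in $L^p$, $p>\frac{2}{2-\sqrt\delta}$ \cite{KoS}, and a Feller semigroup \cite{KS_feller}. One can add to $b$ a divergence-free drift from ${\rm BMO}^{-1}$ \cite{KV2}. Kinzebulatov \cite{K} reached the borderline value $\delta=4$ by working on the torus in the Orlicz space with gauge $\cosh-1$. That paper leaves open whether the semigroup acts in any $L^p$ with $p<\infty$, and how to treat the forward Kolmogorov equation.

The known pointwise bounds are of two kinds. In the first, extra hypotheses force the kernel to be Gaussian. This covers drifts of Kato type \cite{Z} and divergence-free drifts \cite{O,Se,QX}, following Aronson \cite{A}. The result closest to ours is due to Kinzebulatov and Sem\"enov \cite{KS_heat}. For form-bounded $b$ they obtain a Gaussian lower bound if ${\rm div\,}b\geq0$ and $\delta<4$, and a Gaussian upper bound if $({\rm div\,}b)_+$ is in the Kato class. In results of the second kind the singularity is explicit, and one finds a ``desingularizing weight'' as in \eqref{hardy}, see \cite{MS,MNS,BK}. We know of no earlier two-sided bound valid for all $b\in\mathbf F_\delta$, even for small $\delta$.

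We show that every form-bounded drift below a certain threshold has a desingularizing weight. Let $m>0$ be an invariant density, $\Delta m+{\rm div\,}(bm)=0$, and write $m(B)=\int_Bm\,dx$. If
\begin{equation}\label{deltad}
\delta<\delta_d:=4\min\Bigl\{\frac{d}{d-2},\frac{d-2}{d-3}\Bigr\}^2\qquad(\delta_3=36,\ \delta_4=16,\ \delta_5=9,\dots),
\end{equation}
then
$$
\frac{c\,m(y)}{m(B_{\sqrt t}(y))}e^{-C\frac{|x-y|^2}{t}}\leq e^{-t\Lambda}(x,y)\leq\frac{C\,m(y)}{m(B_{\sqrt t}(y))}e^{-c\frac{|x-y|^2}{t}}
$$
on bounded time intervals, and for all $t>0$ if $c_\delta=0$. For $\delta>\delta_d$ this fails, whatever the weight. Since $\delta_d>4$, the borderline case is included, and both questions left in \cite{K} are answered in Section \ref{fw_sect}.

\begin{remark}[On the barrier $\delta=4$]
The $L^p$ estimate for the backward equation is dual to an $L^\theta$ estimate for the forward equation, where $\theta=p'$, and it requires $\theta<2/\sqrt\delta$. For $\delta\geq4$ no $\theta>1$ qualifies. A transition density is positive, however, so we may take $\theta<1$. The resulting inequality still controls $\nabla\rho^{\theta/2}$, where $\rho$ is the density, and conservation of mass supplies the missing $L^1$ bound. The Sobolev inequality in $\mathbb R^d$ then prevents the diffusion from being trapped, provided that $\theta>\frac{d-2}{d}$. The Sobolev inequality on a sphere prevents it from escaping too fast, provided that $\theta>\frac{d-3}{d-2}$. These are the two constraints in \eqref{deltad}.
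\end{remark}

\subsection{Main result}
Put $\langle f\rangle:=\int_{\mathbb R^d}f\,dx$ and $\langle f,g\rangle:=\langle fg\rangle$. We treat the more general operator
$$
\Lambda=-\nabla\cdot(a+S)\cdot\nabla+b\cdot\nabla,\qquad\Lambda^*\rho=-\nabla\cdot\bigl((a-S)\nabla\rho+b\rho\bigr),
$$
whose coefficients may depend on $t\in\mathbb R$. We assume the following for every $t$.

\smallskip
$(H_1)$ The matrix $a$ is symmetric and $\sigma I\leq a\leq\xi I$, where $\sigma>0$. The matrix $S$ is skew-symmetric and $\|S\|_{\rm BMO}\leq\xi$.

$(H_2)$ The vector field $b$ satisfies \eqref{fb} with some finite $\delta$, which may be large.

$(H_3)$ For some $\nu>0$ and all $\varphi\in C_c^\infty$,
$$
-\langle b\cdot\nabla\varphi,\varphi\rangle\leq\nu\langle\nabla\varphi\cdot a\cdot\nabla\varphi\rangle+c_\delta\|\varphi\|_2^2 .
$$

The matrix $S$ contributes a divergence-free drift from ${\rm BMO}^{-1}$. By \cite{MV}, the sums of such a drift and a form-bounded one with $c_\delta=0$ are exactly the drifts for which the first-order term is bounded from $\dot W^{1,2}$ to $\dot W^{-1,2}$. Only $\nu$ will be restricted, and $(H_3)$ is a one-sided condition on ${\rm div\,}b$. If $a=I$, then $(H_2)$ implies $(H_3)$ with $\nu=\sqrt\delta$, after multiplying $c_\delta$ by a constant. Thus $\nu<1$ is the range of the Lax--Milgram theorem, and $\nu=2$ corresponds to $\delta=4$. Put
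$$
\nu_d:=\sqrt{\delta_d}=2\min\Bigl\{\frac d{d-2},\frac{d-2}{d-3}\Bigr\},\qquad\nu_3=6 .
$$

Fix $0<T<\infty$; if $c_\delta=0$, we also allow $T=\infty$. A constant is called \textit{generic} if it depends only on $d,\sigma,\xi,\delta,\nu$ and the product $c_\delta T$, read as $0$ when $c_\delta=0$. The letters $c,C$ denote positive generic constants.

Except in Corollary \ref{cor}, the coefficients are smooth, and $a,b,\nabla_xS$ are bounded together with all their derivatives. Generic constants do not depend on these bounds. By the classical theory \cite{F}, $-\Lambda$ generates a diffusion $X$ with a smooth positive transition density $k(s,x;t,y)$, $s<t$. It solves the backward equation $(\partial_s-\Lambda)k=0$ in $(s,x)$ and the forward equation $(\partial_t+\Lambda^*)k=0$ in $(t,y)$. It also has a Gaussian upper bound with non-generic constants. Define the weight
$$
\psi_{s,t}(y):=\langle k(s,\cdot\,;t,y)\rangle ,
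$$
which is the solution of the forward equation equal to $1$ at time $s$.

\begin{theorem}\label{thm1}
Assume $(H_1)$--$(H_3)$ and one of the following:

{\rm(A)} $\nu<\frac{2d}{d-1}$;

{\rm(B)} the coefficients do not depend on time and $\nu<\nu_d$.

\noindent Then:

\smallskip
{\rm(\textit{i})} For all $x,y\in\mathbb R^d$ and $0<h:=t-s\leq T$,
\begin{equation}\label{main}
c\,h^{-\frac d2}e^{-C\frac{|x-y|^2}{h}}\psi_{s,t}(y)\leq k(s,x;t,y)\leq C\,h^{-\frac d2}e^{-c\frac{|x-y|^2}{h}}\psi_{s,t}(y).
\end{equation}

{\rm(\textit{ii})} If $r^2\leq T$ and $u\geq0$ solves $(\partial_s-\Lambda)u=0$ in $]s_0,s_0+5r^2[\,\times B_{2r}(x_0)$, then
\begin{equation}\label{harn}
\sup_{[s_0+3r^2,s_0+4r^2]\times B_r(x_0)}u\leq C\inf_{[s_0+r^2,s_0+2r^2]\times B_r(x_0)}u .
\end{equation}
In particular, solutions satisfy interior H\"older estimates with generic constants.
\end{theorem}

Both (A) and (B) include $\nu=2$. The threshold in (B) cannot be raised, even for the Laplacian and form-bounded drifts.

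\begin{theorem}\label{thm2}
Let $a=I$, $S=0$, $\delta>\delta_d$. There is a family of smooth time-independent drifts $b_\varepsilon\in\mathbf F_\delta$ with $c_\delta=0$ for which \eqref{harn} does not hold with a constant independent of $\varepsilon$. Neither does \eqref{main}, even if $\psi_{s,t}$ is replaced by arbitrary weights depending on $\varepsilon$.
\end{theorem}

\subsection{Forward Kolmogorov equation and singular coefficients}\label{fw_sect}
In this section the coefficients do not depend on time, and $e^{-t\Lambda}(x,y):=k(0,x;t,y)$. The equation $\Lambda^*m=0$ has a positive solution on $\mathbb R^d$ \cite[Ch.\,2]{BKRS}. Fix any such solution and put
$$
\hat k(t,x,y):=\frac{e^{-t\Lambda}(x,y)}{m(y)},\qquad q_\nu:=\frac{2d}{\nu(d-2)} .
$$
Note that $q_\nu>1$ under (B). The next theorem says that all singularities and zeros of the heat kernel are those of $m$.

\begin{theorem}\label{thm3}
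Assume $(H_1)$--$(H_3)$ and {\rm(B)}. Let $0<t\leq T$ and $r=\sqrt t$. Then:

\smallskip
{\rm(\textit{i})} $m(B_{2r}(y))\leq Cm(B_r(y))$, and
$$
\frac{c\,e^{-C|x-y|^2/t}}{m(B_r(y))}\leq\hat k(t,x,y)\leq\frac{C\,e^{-c|x-y|^2/t}}{m(B_r(y))} .
$$

{\rm(\textit{ii})} For every $1\leq q<q_\nu$ and every ball $B$ of radius $r$,
$$
\Bigl(\frac1{|B|}\int_Bm^q\Bigr)^{\frac1q}\leq C_q\frac{m(B)}{|B|},
$$
where $C_q$ depends only on $q$ and generic constants.

\smallskip
{\rm(\textit{iii})} For a generic $\alpha>0$,
$$
|\hat k(t,x,y)-\hat k(t,x,y')|\leq\frac{C}{m(B_r(x))}\Bigl(\frac{|y-y'|}{r}\Bigr)^\alpha .
$$
\end{theorem}

For the Hardy drift $m=|x|^{-\gamma}$. Thus (\textit{i}) reduces to \eqref{hardy}, and the exponent $q_\nu$ is optimal.

We now drop the smoothness assumption. Let $p_\nu:=q_\nu/(q_\nu-1)$.

\begin{corollary}\label{cor}
Let $a,S,b$ be measurable and satisfy $(H_1)$--$(H_3)$ and {\rm(B)}. Let $\Lambda_n$ be the operators with coefficients mollified at scales $\varepsilon_n\downarrow0$. Along a subsequence, the kernels $e^{-t\Lambda_n}(x,\cdot)$ converge in $L^1$, for all $t>0$ and $x$, to the kernel $\hat k(t,x,\cdot)m(\cdot)$ of a Markov semigroup $e^{-t\Lambda}$. Here $\hat k$ is continuous, and $\hat k,m$ satisfy {\rm(\textit{i})--(\textit{iii})} of Theorem \ref{thm3}. Moreover:

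\smallskip
{\rm(\textit{i})} For $f\in L^\infty$, $u=e^{-t\Lambda}f$ is a weak solution of $(\partial_t+\Lambda)u=0$.

\smallskip
{\rm(\textit{ii})} The semigroup is strongly continuous in $L^p$ for $p_\nu<p<\infty$, and
$$
\|e^{-t\Lambda}\|_{p\to l}\leq C_p\,t^{-\frac d2(\frac1p-\frac1l)},\qquad p\leq l\leq\infty,\quad t\leq T .
$$
The adjoint semigroup is strongly continuous in $L^q$ for $1\leq q<q_\nu$.

\smallskip
{\rm(\textit{iii})} Let $a=I$, $S=0$, and let $b$ be form-bounded on the torus with $\delta\leq4$. Then on periodic functions $e^{-t\Lambda}$ is the semigroup of \cite[Theorem 1]{K}, and {\rm(\textit{ii})} holds on the torus.
\end{corollary}

For $\delta<4$ the range $p>p_\nu$ is the interval of quasi-bounded solvability found in \cite{KS_theory}, where the constants blow up as $\delta\uparrow4$. At $\delta=4$ we get $p>\frac d2$, so the Orlicz semigroup of \cite{K} does act in Lebesgue spaces. The forward equation can be started from any probability measure, including a delta-function. At every positive time its solution is $m$ times a H\"older continuous function.

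\subsection{Further remarks}

1.~By \eqref{main}, the unweighted Gaussian upper (lower) bound holds if and only if $\psi_{s,t}$ is bounded above (below). The maximum principle gives $\psi\geq1$ if ${\rm div\,}b\geq0$, and $\psi\leq1$ if ${\rm div\,}b\leq0$. So the lower bound of \cite{KS_heat} extends past $\delta=4$. For $b=0$ we have $\psi=1$, and \eqref{main} is the bound of \cite{A,O,QX}.

\smallskip
2.~Consider $N$ particles in $\mathbb R^d$ with the attraction
$$
b^i(x)=\frac{\sqrt\kappa\,(d-2)}{2N}\sum_{j\neq i}\frac{x_i-x_j}{|x_i-x_j|^2}.
$$
The many-particle Hardy inequality \cite{HHLT} gives $(H_3)$ in $\mathbb R^{Nd}$ with $\nu=\sqrt\kappa/2$. So Corollary \ref{cor} covers all $\kappa\leq16$, with constants depending on $N$. It still applies after adding a divergence-free flow, as in \cite{KV2}, although the process is then not reversible and $m$ is not explicit.

\smallskip
3.~Harnack inequalities for critical drifts were proved in \cite{SSSZ,KV1,MP} under conditions on the divergence, and in \cite{Kr} for Morrey drifts of small norm. Several of our tools are borrowed. Normalizing the heat kernel by an adjoint solution, and the reverse H\"older inequality for such solutions, come from the theory of non-divergence form equations \cite{FS,E}. The passage from growth lemmas to \eqref{harn} follows Krylov and Safonov \cite{KrS}, with Moser's logarithmic estimate \cite{M}. Step 5 below is modelled on the backward Harnack inequality \cite{FSY}, and the chaining of exit times is from \cite{BB}. The choice of a good sphere is used in \cite{BS,AD}, and \cite{AD} contains counterexamples with drifts concentrated near a line.

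\smallskip
4.~We do not treat the endpoint $\nu=\nu_d$, and we do not claim that (A) is sharp. Apart from case (\textit{iii}), Corollary \ref{cor} does not assert that the limit is independent of the subsequence.

\section{Proof of Theorem \ref{thm1}}

The change of variables $(t,x)\mapsto(t_0+r^2t,x_0+rx)$, with $b$ replaced by $rb$, preserves $\sigma,\xi,\delta,\nu$ and $c_\delta T$. So a statement at a scale $r\leq\sqrt T$ may be proved for $r=1$ and $T\geq1$. In that case $c_\delta$ is bounded by a generic constant.

Subtracting from $S(t,\cdot)$ its mean over a ball $B$ does not change $\Lambda$. We do this whenever we work in $B$, and put $H:=1+|S|$. By the John--Nirenberg inequality,
\begin{equation}\label{jn}
\sup_t\|H(t)\|_{L^l(B)}\leq C(l,B,\xi)\quad\text{for all }l<\infty .
\end{equation}

\subsection*{Step 1. An energy inequality for the adjoint operator}

\begin{lemma}\label{energy}
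Let $T\geq1$, $0<\theta<2/\nu$, $\theta\neq1$ and $\eta\in C_c^\infty(B)$. Let $\rho$ be smooth and positive near the support of $\eta$, and put $f:=\rho^{\theta/2}$. Then, with constants depending also on $\theta$,
$$
c\bigl(\|\eta\nabla f\|_2^2+\|b\eta f\|_2^2\bigr)\leq\frac{\langle\Lambda^*\rho,\rho^{\theta-1}\eta^2\rangle}{\theta-1}+CE^2,\qquad E:=\bigl\|(|\eta|+H|\nabla\eta|)f\bigr\|_2 .
$$
\end{lemma}

\begin{proof}
Put $I^2:=\langle\eta^2\nabla f\cdot a\cdot\nabla f\rangle$ and $F:=\eta f$. Integration by parts gives
\begin{align*}
\langle\Lambda^*\rho,\rho^{\theta-1}\eta^2\rangle={}&\frac{2(\theta-1)}{\theta}\Bigl(\frac2\theta I^2+\langle b\cdot\nabla f,\eta^2f\rangle\Bigr)\\
&+2\Bigl\langle\Bigl(\frac2\theta(a-S)\nabla f+bf\Bigr)\cdot\nabla\eta,F\Bigr\rangle .
\end{align*}
We have $\langle\nabla F\cdot a\cdot\nabla F\rangle^{1/2}\leq I+CE$, so $\|bF\|_2\leq C(I+E)$ by $(H_2)$. Hence the last term is at most $C(I+E)E$ in absolute value. By $(H_3)$,
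$$
\langle b\cdot\nabla f,\eta^2f\rangle=\langle b\cdot\nabla F,F\rangle-\langle Fb\cdot\nabla\eta,f\rangle\geq-\nu I^2-C(I+E)E .
$$
Dividing the identity by $\theta-1$, we find that its left-hand side is at least $\frac2\theta(\frac2\theta-\nu)I^2-C(I+E)E$. Young's inequality completes the proof.
\end{proof}

If $\theta<1$, then H\"older's inequality and \eqref{jn} give
\begin{equation}\label{Emass}
E^2\leq C(\eta,B)\Bigl(\int_B\rho\Bigr)^\theta .
\end{equation}
For the rest of this section we fix a generic $\theta<\min\{1,2/\nu\}$ such that
$$
\theta>\frac{d-1}{d}\ \text{ in case (A)},\qquad\theta>\max\Bigl\{\frac{d-2}{d},\frac{d-3}{d-2}\Bigr\}\ \text{ in case (B)}.
$$
In both cases $q:=\theta+\frac2d>1$.

\subsection*{Step 2. Occupation and exit times}
Let $T\geq1$. Start $X$ at the origin at time $0$, and let $\tau$ be its exit time from $B_2$. Let $\rho(t,\cdot)$ be the density of $X_t$ on the event $\{t<\tau\}$. It is a positive solution of $(\partial_t+\Lambda^*)\rho=0$ in $]0,\infty[\,\times B_2$, with mass at most $1$.

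Apply Lemma \ref{energy} with $B=B_2$, $0\leq\eta\leq1$ and $\eta=1$ on $B_1$. The first term on the right equals $\frac1{\theta(1-\theta)}\frac d{dt}\langle\rho^\theta\eta^2\rangle$, and $0\leq\langle\rho^\theta\eta^2\rangle\leq C$. Integrating in time and using \eqref{Emass}, we obtain, for $F=\eta f$,
\begin{equation}\label{en}
\int_0^1\bigl(\|\nabla F\|_2^2+\|bF\|_2^2\bigr)dt\leq C .
\end{equation}
Since $F^{2/\theta}\leq\rho$, the H\"older and Sobolev inequalities give
$$
\langle F^{2q/\theta}\rangle\leq\|F\|^2_{\frac{2d}{d-2}}\langle F^{2/\theta}\rangle^{\frac2d}\leq C\|\nabla F\|_2^2 .
$$
Therefore
\begin{equation}\label{kry}
\int_0^1\!\!\int_{B_1}\rho^q\,dx\,dt\leq C .
\end{equation}

\begin{lemma}\label{exit}
For all $s,x$, all $R>0$ and $0<h\leq T$,
$$
\mathbb P_{s,x}\Bigl(\sup_{s\leq t\leq s+h}|X_t-x|\geq R\Bigr)\leq Ce^{-cR^2/h}.
$$
\end{lemma}

\begin{proof}
We first show that, in the setting above,
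\begin{equation}\label{surv}
\mathbb Ee^{-\tau}\leq e^{-c_0}\quad\text{for a generic }c_0>0 .
\end{equation}
We use the following pointwise bound, valid for any positive $g$ and $f=g^{\theta/2}$:
\begin{equation}\label{flux}
|(a-S)\nabla g+bg|\leq CHf^{\frac2\theta-1}\bigl(|\nabla f|+|b|f\bigr).
\end{equation}

\textit{Case} (A). Take $\zeta\in C_c^\infty(B_1)$ with $0\leq\zeta\leq1$ and $\zeta(0)=1$. By \eqref{flux} and \eqref{en}, for $t\leq1$,
\begin{align*}
\mathbb P(\tau>t)\geq\langle\rho(t),\zeta\rangle&=1-\int_0^t\bigl\langle((a-S)\nabla\rho+b\rho)\cdot\nabla\zeta\bigr\rangle ds\\
&\geq1-C\Bigl(\int_0^t\!\!\int_{B_1}H^2\rho^{2-\theta}\Bigr)^{\frac12}.
\end{align*}
The condition $\theta>\frac{d-1}{d}$ means that $2-\theta<q$. So by \eqref{kry}, \eqref{jn} and H\"older's inequality, the last term is at most $Ct^{c}$. Thus $\mathbb P(\tau>t)\geq\frac12$ for a generic $t>0$, which gives \eqref{surv}.

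\smallskip
\textit{Case} (B). Put $g:=\int_0^\infty e^{-t}\rho(t)dt$ and $M:=\langle g\rangle=1-\mathbb Ee^{-\tau}$. We must bound $M$ from below, and may assume that $M\leq\frac12$. In $B_2$ we have $(1+\Lambda^*)g=\delta_0$, and $g$ is smooth and positive away from the origin. Hence, for every $0<r<2$,
\begin{equation}\label{flux2}
-\int_{\partial B_r}\bigl((a-S)\nabla g+bg\bigr)\cdot\frac{x}{|x|}=1-\int_{B_r}g\geq\frac12 .
\end{equation}
Apply Lemma \ref{energy} to $g$, with $\eta$ supported in $\{\frac14<|x|<2\}$ and equal to $1$ on $\{\frac12\leq|x|\leq1\}$. On the support of $\eta$ we have $\Lambda^*g=-g$. So, by \eqref{Emass}, $f=g^{\theta/2}$ satisfies
$$
\int_{\frac12<|x|<1}\bigl(|\nabla f|^2+|b|^2f^2+f^2\bigr)\leq CM^\theta .
$$
The condition $\theta>\frac{d-3}{d-2}$ means that $2(\frac2\theta-1)<\frac{2(d-1)}{d-3}$. Fix $l_1\geq2$ strictly between these two numbers, and define $l<\infty$ by $\frac1l+\frac{1}{l_1}(\frac2\theta-1)=\frac12$. By Chebyshev's inequality and \eqref{jn}, there is $r\in\,]\frac12,1[$ such that
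$$
\int_{\partial B_r}\bigl(|\nabla f|^2+|b|^2f^2+f^2\bigr)\leq CM^\theta,\qquad\int_{\partial B_r}H^l\leq C .
$$
The Sobolev inequality on the $(d-1)$-dimensional sphere gives $\|f\|_{L^{l_1}(\partial B_r)}\leq CM^{\theta/2}$. Now \eqref{flux2}, \eqref{flux} and H\"older's inequality yield
$$
\tfrac12\leq C\,M^{\frac\theta2(\frac2\theta-1)}M^{\frac\theta2}=CM .
$$
This proves \eqref{surv}.

\smallskip
Let $\tau_R$ be the time that $X$ takes to reach distance $R$ from its starting point. To do so it must make at least $\lfloor R\sqrt\lambda/2\rfloor$ successive displacements of length $2/\sqrt\lambda$. By scaling, \eqref{surv} and the strong Markov property,
$$
\mathbb Ee^{-\lambda\tau_R}\leq e^{c_0-c_0R\sqrt\lambda/2}\qquad\text{for }\lambda\geq1/T .
$$
Take $\sqrt\lambda=c_0R/(4h)$, so that $\lambda h=c_0^2R^2/(16h)$. If $\lambda\geq1/T$, Chebyshev's inequality gives $\mathbb P(\tau_R\leq h)\leq e^{c_0-\lambda h}$. Otherwise $\lambda h<1$, and trivially $\mathbb P(\tau_R\leq h)\leq e^{1-\lambda h}$.
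\end{proof}

\subsection*{Step 3. Growth lemmas}
For $z=(s,x)$ put $Q_r(z):=[s,s+r^2]\times\bar B_r(x)$. In this step $r^2\leq T$.

\begin{lemma}\label{thin}
For every $\varepsilon>0$ there is $\mu>0$, depending only on $\varepsilon$ and generic constants, with the following property. Let $v\in C^{1,2}(Q_r(z))$ satisfy $(\partial_s-\Lambda)v\geq0$ and $v\leq M$, where $M>0$. If $|\{v>0\}\cap Q_r(z)|\leq\mu|Q_r(z)|$, then $v(z)\leq\varepsilon M$.
\end{lemma}

\begin{proof}
Let $r=1$ and $z=0$, and let $\tau_1$ be the exit time from $B_1$. By It\^o's formula, for $t\leq1$,
$$
v(0)\leq M\,\mathbb P(\tau_1\leq t)+M\,\mathbb P\bigl(t<\tau_1,\ v(t,X_t)>0\bigr).
$$
Average over $t\in\,]0,h[$, where $h\leq 1$. Lemma \ref{exit} and \eqref{kry} give
$$
v(0)\leq CM\bigl(e^{-c/h}+h^{-1}\mu^{1-1/q}\bigr).
$$
Choose $h$ small, and then $\mu$ small.
\end{proof}

\begin{lemma}\label{growth}
Let $0<\mu\leq1$ and $R\geq2$. Let $u\geq0$ solve $(\partial_s-\Lambda)u=0$ in $[s-Rr^2,s+r^2]\times B_{4Rr}(x)$, and let $z=(s,x)$. If $|\{u\geq M\}\cap Q_r(z)|\geq\mu|Q_r(z)|$, then
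$$
u\geq c(\mu,R)M\quad\text{on }[s-Rr^2,s-r^2]\times B_{Rr}(x),
$$
where $c(\mu,R)>0$ depends only on $\mu$, $R$ and generic constants.
\end{lemma}

\begin{proof}
Let $r=1$, $z=0$, $M=1$. In this proof constants may depend on $\mu$ and $R$. For small $\varepsilon>0$ put
$$
G(u):=1-(1-u)_+^3,\qquad w:=\log\frac{1+\varepsilon}{\varepsilon+G(u)},\qquad\ell:=\log\frac{1+\varepsilon}{\varepsilon}\geq1 .
$$
Then $0\leq w\leq\ell$, and $w=0$ where $u\geq1$. Since $G$ is concave and of class $C^2$, we have $(\partial_s-\Lambda)w\geq\nabla w\cdot a\cdot\nabla w$. Multiply this by $\zeta^2$, where $\zeta\in C_c^\infty(B_{4R})$, and integrate by parts. By $(H_2)$ and \eqref{jn},
\begin{equation}\label{log}
\frac d{ds}\langle w,\zeta^2\rangle\geq\frac\sigma2\|\zeta\nabla w\|_2^2-C\bigl(\|b\zeta\|_2^2+\|H\nabla\zeta\|_2^2\bigr)\geq\frac\sigma2\|\zeta\nabla w\|_2^2-C_\zeta .
\end{equation}
Taking $\zeta=1$ on $B_{3R}$, we get $\int_0^1\int_{B_{3R}}|\nabla w|^2\leq C\ell$.

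The times $s\in[0,1]$ at which $w(s)$ vanishes on a fraction at least $\mu/2$ of $B_1$ form a set of measure at least $\mu/2$. At one of them, say $s_1$, we have $\int_{B_{3R}}|\nabla w(s_1)|^2\leq C\ell$. The Poincar\'e inequality then gives $\int_{B_{3R}}w(s_1)\leq C\sqrt\ell$.

Now use \eqref{log} with $\zeta$ supported in $B_{3R}$ and equal to $1$ on $B_{2R}$. It gives
$$
\int_{B_{2R}}w(s)\leq C\sqrt\ell\qquad\text{for }-R\leq s\leq0 .
$$
So $|\{w>\ell/2\}\cap Q_1(z')|\leq C/\sqrt\ell$ for every $z'\in[-R,-1]\times B_R$. Fix $\ell\geq4$ so large that Lemma \ref{thin}, applied to $v=w-\ell/2\leq\ell/2$, yields $w(z')\leq3\ell/4$. Then $\varepsilon+G(u(z'))\geq\varepsilon e^{\ell/4}\geq2\varepsilon$. Since $G(u)\leq3u$, we obtain $u(z')\geq\varepsilon/3$.
\end{proof}

\subsection*{Step 4. Proof of (\textit{ii})}
Let $T\geq1$, and let $u\geq0$ be a solution in $[-65,65]\times B_{65}$. We claim that
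\begin{equation}\label{h0}
u(0,0)\leq Cu(-3,x)\qquad\text{for }|x|\leq1 .
\end{equation}
Assume that $u(0,0)>0$, and fix a generic $n\geq1$ with $2^{-n}\leq c(1,5)$. Let $\varrho_0\in[0,1[$ maximize $(1-\varrho)^n\max_{Q_\varrho(0)}u$ over $\varrho\in[0,1]$. Let $M=u(z_1)$, $z_1=(t_1,x_1)$, be the maximum of $u$ on $Q_{\varrho_0}(0)$, and put $r:=(1-\varrho_0)/2$. Since $Q_r(z_1)\subset Q_{\varrho_0+r}(0)$, we have
$$
u(0,0)\leq(2r)^nM,\qquad u\leq2^nM\ \text{ on }Q_r(z_1).
$$
Apply Lemma \ref{thin} to $v=u-M/2$ with $\varepsilon=2^{-n-2}$. Its conclusion fails, so $u>M/2$ on a generic fraction $\mu$ of $Q_r(z_1)$.

Put $r_j:=2^jr$, $s_0:=t_1$ and $s_{j+1}:=s_j-5r_j^2$. Lemma \ref{growth} with $R=5$ carries a lower bound from $Q_{r_j}(s_j,x_1)$ to $Q_{r_{j+1}}(s_{j+1},x_1)$. The first step costs a factor $c(\mu,5)$, and each later step a factor $2^{-n}$. Stop at the index $j\geq1$ for which $\frac12<r_j\leq1$. Then $2^{-j}\geq r$ and $-\frac53\leq s_j\leq1$, and
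$$
u\geq cr^nM\geq c\,u(0,0)\quad\text{on }Q_{r_j}(s_j,x_1).
$$
Since $s_j-16r_j^2\leq-3\leq s_j-r_j^2$, one more application of Lemma \ref{growth}, with $R=16$, proves \eqref{h0}.

Next, let $0<s-s'\leq T$. Suppose that $u\geq0$ is a solution at all points within time $\varrho^2$ and distance $\varrho$ of the segment joining $(s',x')$ and $(s,x)$. Divide the segment into $j$ equal parts, where $j$ is the least integer exceeding $3|x-x'|^2/(s-s')+65^2(s-s')/\varrho^2$. Apply \eqref{h0} to each part, at the scale $r$ given by $3r^2=(s-s')/j$. This gives
\begin{equation}\label{chain}
u(s,x)\leq\exp\Bigl[C\Bigl(1+\frac{|x-x'|^2}{s-s'}+\frac{s-s'}{\varrho^2}\Bigr)\Bigr]u(s',x').
\end{equation}
Using \eqref{chain} with $3T$ in place of $T$, we obtain \eqref{harn}. The H\"older estimate follows from \eqref{harn} in the usual way \cite{M}.

\subsection*{Step 5. Proof of (\textit{i})}
Fix $(t,y)$ and put
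$$
u(h,x):=k(t-h,y+x;t,y),\qquad D(h):=u(h,0),\qquad U(h):=\sup_xu(h,x).
$$
By the Chapman--Kolmogorov equation, $U$ is non-increasing. By \eqref{chain} with $\varrho^2=h/2$, for $h\leq T$,
\begin{equation}\label{e1}
u(h,x)\leq e^{C(1+|x|^2/h)}D(2h),\qquad D(h)\leq e^{C(1+|x|^2/h)}u(2h,x).
\end{equation}
In particular $D(h)\leq2^nD(2h)$ for a generic $n$, which we take at least $d/2$.

We claim that, for $x\neq0$ and $h\leq T$,
\begin{equation}\label{e2}
u(h,x)\leq C\sum_{j\geq0}\exp\Bigl(-c\,2^{j/2}\frac{|x|^2}{h}\Bigr)U(2^{-j-1}h).
\end{equation}
Put $h_j:=2^{-j}h$ and $\varrho_j:=c_12^{-j/4}|x|$, where $c_1$ is chosen so that $\sum_{j\geq0}\varrho_j=|x|/2$. Let $U_j$ be the supremum of $u(h_j,\cdot)$ over the closed ball with centre $x$ and radius $\varrho_0+\dots+\varrho_{j-1}$. Thus $U_0=u(h,x)$. The Chapman--Kolmogorov equation and Lemma \ref{exit} give
$$
U_j\leq U_{j+1}+Ce^{-c\varrho_j^2/h_{j+1}}U(h_{j+1}).
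$$
The balls stay at distance at least $|x|/2$ from the origin, so $U_j\to0$ by the non-generic Gaussian bound. Summing over $j$ proves \eqref{e2}.

Now fix a finite $h_0\leq T$ and put
$$
U^*:=\sup_{i\geq1}2^{-ni}U(2^{-i}h_0).
$$
This is finite by the non-generic Gaussian bound, since $n\geq d/2$. Let $h=2^{-i}h_0$ with $i\geq0$. Then $U(2^{-j-1}h)\leq2^{n(i+j+1)}U^*$, so \eqref{e2} gives
\begin{equation}\label{e3}
2^{-ni}u(h,x)\leq C_2U^*e^{-c_2|x|^2/h}\qquad\text{if }|x|^2\geq h .
\end{equation}
Choose a generic $L\geq1$ with $C_2e^{-c_2L}\leq\frac12$. If $i\geq1$ and $|x|^2\leq Lh$, then by \eqref{e1}
$$
2^{-ni}u(h,x)\leq C2^{-ni}D(2h)\leq CD(h_0).
$$
Hence $U^*\leq\max\{\frac12U^*,CD(h_0)\}$, and so $U^*\leq CD(h_0)$. In particular,
\begin{equation}\label{e4}
U(h_0)\leq U(h_0/2)\leq CD(h_0).
\end{equation}

From \eqref{e3} with $i=0$ and \eqref{e4} we get, for all $x$,
$$
u(h_0,x)\leq Ce^{-c|x|^2/h_0}D(h_0).
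$$
From \eqref{e4} with $h_0/2$ in place of $h_0$, and \eqref{e1}, we get
$$
D(h_0)\leq U(h_0/4)\leq CD(h_0/2)\leq e^{C(1+|x|^2/h_0)}u(h_0,x).
$$
Integrating these two bounds in $x$ shows that $\psi_{t-h_0,t}(y)$ is comparable to $h_0^{d/2}D(h_0)$. This proves \eqref{main}. \qed

\section{Proof of Theorem \ref{thm2}}

Let $x_0:=(0,\dots,0,3)$ and $B^*:=B_1(x_0)$. The drifts constructed below are bounded on $B^*$ uniformly in $\varepsilon$. So the diffusion started at $x_0$ stays in $B^*$ until time $1$ with probability bounded below uniformly in $\varepsilon$.

Suppose that \eqref{main} holds uniformly in $\varepsilon$, with any weights. Then $e^{-\Lambda}(z,y)\geq c\,e^{-\Lambda}(x_0,y)$ for $z\in B_1$ and $y\in B^*$. Suppose instead that \eqref{harn} holds uniformly in $\varepsilon$. Then finitely many applications of it give $\mathbb P_z(X_1\in B^*)\geq c\,\mathbb P_{x_0}(X_{1/2}\in B^*)$ for $z\in B_1$. In either case
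\begin{equation}\label{reach}
\inf_{\varepsilon}\inf_{z\in B_1}\mathbb P_z(X_1\in B^*)>0 .
\end{equation}
We contradict \eqref{reach} in two ways, one for each term of the minimum in \eqref{deltad}.

\smallskip
1.~\textit{A trap.} Let $\delta>4(\frac d{d-2})^2$, so that $\gamma:=\sqrt\delta\,\frac{d-2}2>d$. Put
$$
b_\varepsilon(x):=\frac{\gamma x}{|x|^2+\varepsilon^2}.
$$
By Hardy's inequality, $b_\varepsilon\in\mathbf F_\delta$ with $c_\delta=0$. The diffusion has an invariant probability measure $\pi_\varepsilon$ with density proportional to $(|x|^2+\varepsilon^2)^{-\gamma/2}$. As $\varepsilon\downarrow0$, we have $\pi_\varepsilon(B_1)\to1$ and $\pi_\varepsilon(B^*)\to0$. But $\pi_\varepsilon(B^*)\geq\pi_\varepsilon(B_1)\inf_{z\in B_1}\mathbb P_z(X_1\in B^*)$, so \eqref{reach} fails.

\smallskip
2.~\textit{A fast channel.} Let $d\geq4$ and $\delta>4(\frac{d-2}{d-3})^2$. Choose $\gamma\in\,]d-2,d-1[$ and $\beta>0$ with $4(\gamma^2+\beta^2)\leq\delta(d-3)^2$. Write $x=(x_1,x')$ and put
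$$
R:=(|x'|^2+\varepsilon^2)^{\frac12},\qquad b_\varepsilon(x):=\Bigl(\frac\beta R,\frac{\gamma x'}{R^2}\Bigr),\qquad\alpha:=d-1-\gamma\in\,]0,1[.
$$
By Hardy's inequality in $\mathbb R^{d-1}$, $b_\varepsilon\in\mathbf F_\delta$ with $c_\delta=0$. A direct calculation gives
$$
-\Lambda R^2\geq2\alpha,\qquad-\Lambda R^{2-\alpha}=(2-\alpha)(d-1)\varepsilon^2R^{-2-\alpha}\leq\frac{2d\,\varepsilon^{1-\alpha}}{R}.
$$
Start $X$ at the origin, and put $R_t:=R(X_t)$ and $J_t:=\int_0^tR_s^{-1}ds$. For $\varrho>\varepsilon$, let $\tau$ be the first time at which $R_t=\varrho$. The first inequality gives $\mathbb P(\tau>1)\leq\mathbb E\tau\leq\varrho^2/(2\alpha)$. Apply the second inequality up to the minimum of $1$, $\tau$ and the time at which $J$ reaches a level $L$. It gives
$$
\mathbb P(\tau\leq1,\ J_1<L)\leq\varrho^{\alpha-2}\bigl(\varepsilon^{2-\alpha}+2d\,\varepsilon^{1-\alpha}L\bigr).
$$
Letting $\varepsilon\downarrow0$ and then $\varrho\downarrow0$, we see that $J_1\to\infty$ in probability. The first coordinate of $X_1$ is a Gaussian variable of variance $2$ minus $\beta J_1$. Hence $\mathbb P_0(X_1\in B^*)\to0$, and \eqref{reach} fails. \qed

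\section{Proofs of Theorem \ref{thm3} and Corollary \ref{cor}}

\subsection*{Proof of Theorem \ref{thm3}}
By the classical elliptic Harnack inequality, with non-generic constants, $m$ grows at most exponentially. Uniqueness in the Cauchy problem for the forward equation therefore gives
\begin{equation}\label{inv}
\langle m,e^{-t\Lambda}(\cdot,y)\rangle=m(y).
\end{equation}

(\textit{i}) Put $v(s,z):=\mathbb P_{s,z}(X_t\in B_r(y))$. By Lemma \ref{exit}, $v((1-c)t,y)\geq\frac12$ for a small generic $c$. By \eqref{chain}, $v(0,z)\geq c$ for $z\in B_{2r}(y)$. So \eqref{inv} gives
$$
m(B_r(y))=\langle m,v(0,\cdot)\rangle\geq c\,m(B_{2r}(y)).
$$
Iterating along a chain of balls, we get
\begin{equation}\label{comp}
m(B_r(z))\leq C^{1+|z-y|/r}m(B_r(y))\quad\text{for all }y,z .
\end{equation}
Hence $\langle m,e^{-c|\cdot-y|^2/t}\rangle$ is comparable to $m(B_r(y))$ for each generic $c$. Multiply \eqref{main} by $m(x)$, integrate in $x$ and use \eqref{inv}. This shows that $\psi_{0,t}(y)$ is comparable to $t^{d/2}m(y)/m(B_r(y))$, which proves (\textit{i}).

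\smallskip
(\textit{ii}) Let $r=1$. The inequality is trivial for $q=1$. Suppose that it holds for $q=q_1$, and let $\theta<\min\{q_1,2/\nu\}$, $\theta\neq1$. Apply Lemma \ref{energy} to $\rho=m$, with $\eta\in C_c^\infty(B_2)$ equal to $1$ on $B_1$. The Sobolev inequality, \eqref{jn} and \eqref{comp} give
$$
\|m\|^\theta_{L^{\theta d/(d-2)}(B_1)}\leq CE^2\leq C\|m\|^\theta_{L^{q_1}(B_2)}\leq C\,m(B_1)^\theta .
$$
So the inequality holds for all $q<\frac d{d-2}\min\{q_1,2/\nu\}$. Finitely many such steps reach any $q<q_\nu$.

\smallskip
(\textit{iii}) Fix $x$, put $v(s,y):=\hat k(s,x,y)$, and let
$$
\omega(s,\varrho):=\sup_{|y-y'|\leq\varrho}|v(s,y)-v(s,y')| .
$$
By \eqref{inv} and the Chapman--Kolmogorov equation, $\mu_y(dz):=\hat k(\varrho^2,z,y)m(z)dz$ is a probability measure, and
$$
v(s+\varrho^2,y)=\int v(s,z)\mu_y(dz).
$$
Let $|y-y'|\leq\varrho\leq\sqrt T$. By (\textit{i}) and \eqref{comp}, $\mu_y$ and $\mu_{y'}$ have a common part of mass $c_3$, where $c_3\in\,]0,\frac12]$ is generic. Also, their first moments about $y$ are at most $C\varrho$.

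For any $L\geq2$ we have $\omega(s,|z-z'|)\leq(1+\frac{|z-z'|}{L\varrho})\,\omega(s,L\varrho)$. Cancel the common part, and integrate this bound against the normalized product of the remainders. For a large generic $L$ we obtain
$$
\omega(s+\varrho^2,\varrho)\leq(1-c_3)\Bigl(1+\frac CL\Bigr)\omega(s,L\varrho)\leq\Bigl(1-\frac{c_3}2\Bigr)\omega(s,L\varrho).
$$
Starting from time $t$, iterate this over those scales $\varrho,L\varrho,L^2\varrho,\dots$ that do not exceed $r/2$. The total time used is at most $t/2$. By (\textit{i}) and \eqref{comp}, $v(s,\cdot)\leq C/m(B_r(x))$ for $t/2\leq s\leq t$. This gives (\textit{iii}). \qed

\subsection*{Proof of Corollary \ref{cor}}
Mollification preserves $(H_1)$--$(H_3)$ with the same constants. Indeed, the set of triples $(a,S,b)$ satisfying them is convex and invariant under translations. The mollified coefficients also satisfy our smoothness assumption. So Theorems \ref{thm1} and \ref{thm3} apply to $\Lambda_n$ uniformly in $n$, for each finite $T$.

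Normalize the invariant densities by $m_n(B_1)=1$. By \eqref{comp} and Lemma \ref{energy}, $m_n^{\theta/2}$ is bounded in $W^{1,2}_{\loc}$ for small $\theta>0$. Together with Theorem \ref{thm3}(\textit{ii}), this gives a subsequence with $m_n\to m$ a.e. and in $L^1_{\loc}$. The functions $\hat k_n$ are locally uniformly bounded. They are equicontinuous in $(t,x)$ by Theorem \ref{thm1}(\textit{ii}), and in $y$ by Theorem \ref{thm3}(\textit{iii}). So a further subsequence converges locally uniformly to a continuous $\hat k$, and the assertions of Theorem \ref{thm3} pass to the limit. Lemma \ref{exit} controls the tails uniformly. Hence the kernels converge in $L^1$, and the limit has mass $1$ and satisfies the Chapman--Kolmogorov equation.

\smallskip
(\textit{i}) Test the equation for $u_n=e^{-t\Lambda_n}f$ against $u_n\zeta^2$, $\zeta\in C_c^\infty$, and use $|u_n|\leq\|f\|_\infty$. This bounds $\nabla u_n$ in $L^2_{\loc}([0,\infty[\,\times\mathbb R^d)$. Since the coefficients converge in $L^2_{\loc}$, we can pass to the limit in the weak formulation.

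\smallskip
(\textit{ii}) Put $\Gamma_t(x):=t^{-d/2}e^{-c|x|^2/t}$ and $\psi(y):=t^{d/2}m(y)/m(B_{\sqrt t}(y))$. By Theorem \ref{thm3}(\textit{ii}) and \eqref{comp}, $\Gamma_t*\psi^{p'}\leq C_p$ whenever $p'<q_\nu$. H\"older's inequality gives
\begin{equation}\label{ptw}
|e^{-t\Lambda}f|\leq C\,\Gamma_t*(\psi|f|)\leq C_p\bigl(\Gamma_t*|f|^p\bigr)^{\frac1p},
\end{equation}
which implies the $L^p\to L^l$ bound.

For continuous compactly supported $f$, Lemma \ref{exit} shows that $e^{-t\Lambda}f\to f$ uniformly as $t\downarrow0$, with Gaussian decay away from the support. This gives strong continuity in $L^p$. By reflexivity, the adjoint is strongly continuous in $L^q$ for $1<q<q_\nu$. The adjoint preserves positivity and mass, so strong continuity in $L^1$ follows from Scheff\'e's lemma.

\smallskip
(\textit{iii}) Given $\varphi\in C_c^\infty(\mathbb R^d)$, apply the form-boundedness inequality on the torus to $(\varepsilon+\sum_{j\in\mathbb Z^d}\varphi^2(\cdot+j))^{1/2}$ and let $\varepsilon\downarrow0$. This shows that the periodic extension of $b$ satisfies \eqref{fb} with the same constants. By \cite[Theorem 1(\textit{i}),(\textit{ii})]{K}, for smooth periodic $f$ the functions $e^{-t\Lambda_n}f$ converge in the Orlicz norm to the semigroup constructed there, applied to $f$. This identifies the limit. Inequality \eqref{ptw} holds for periodic $f$, and gives (\textit{ii}) on the torus for bounded $t$. \qed

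\begin{thebibliography}{99}

\bibitem{AD} D.\,Albritton and H.\,Dong, Regularity properties of passive scalars with rough divergence-free drifts, \textit{Arch. Ration. Mech. Anal.} 247 (2023).

\bibitem{A} D.\,G.\,Aronson, Bounds for the fundamental solution of a parabolic equation, \textit{Bull. Amer. Math. Soc.} 73 (1967).

\bibitem{BB} M.\,T.\,Barlow and R.\,F.\,Bass, The construction of Brownian motion on the Sierpinski carpet, \textit{Ann. Inst. H. Poincar\'e Probab. Statist.} 25 (1989).

\bibitem{BS} P.\,Bella and M.\,Sch\"affner, Local boundedness and Harnack inequality for solutions of linear nonuniformly elliptic equations, \textit{Comm. Pure Appl. Math.} 74 (2021).

\bibitem{BKRS} V.\,I.\,Bogachev, N.\,V.\,Krylov, M.\,R\"ockner and S.\,V.\,Shaposhnikov, \textit{Fokker--Planck--Kolmogorov Equations}, Amer. Math. Soc., 2015.

\bibitem{BK} S.\,E.\,Boutiah and D.\,Kinzebulatov, Upper bound on heat kernels of finite particle systems of Keller--Segel type, preprint.

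\bibitem{E} L.\,Escauriaza, Bounds for the fundamental solution of elliptic and parabolic equations in nondivergence form, \textit{Comm. Partial Differential Equations} 25 (2000).

\bibitem{FSY} E.\,B.\,Fabes, M.\,V.\,Safonov and Y.\,Yuan, Behavior near the boundary of positive solutions of second order parabolic equations. II, \textit{Trans. Amer. Math. Soc.} 351 (1999).

\bibitem{FS} E.\,B.\,Fabes and D.\,W.\,Stroock, The $L^p$-integrability of Green's functions and fundamental solutions for elliptic and parabolic equations, \textit{Duke Math. J.} 51 (1984).

\bibitem{F} A.\,Friedman, \textit{Partial Differential Equations of Parabolic Type}, Prentice-Hall, 1964.

\bibitem{HHLT} M.\,Hoffmann-Ostenhof, T.\,Hoffmann-Ostenhof, A.\,Laptev and J.\,Tidblom, Many-particle Hardy inequalities, \textit{J. London Math. Soc.} 77 (2008).

\bibitem{K} D.\,Kinzebulatov, Laplacian with singular drift in a critical borderline case, arXiv preprint, September 2023.

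\bibitem{KS_theory} D.\,Kinzebulatov and Yu.\,A.\,Sem\"enov, On the theory of the Kolmogorov operator in the spaces $L^p$ and $C_\infty$, \textit{Ann. Sc. Norm. Super. Pisa} 21 (2020).

\bibitem{KS_heat} D.\,Kinzebulatov and Yu.\,A.\,Sem\"enov, Heat kernel bounds for parabolic equations with singular (form-bounded) vector fields, \textit{Math. Ann.} 384 (2022).

\bibitem{KS_feller} D.\,Kinzebulatov and Yu.\,A.\,Sem\"enov, Feller generators with singular drifts in the critical range, arXiv:2405.12332.

\bibitem{KV1} D.\,Kinzebulatov and R.\,Vafadar, On divergence-free (form-bounded type) drifts, arXiv:2209.04537.

\bibitem{KV2} D.\,Kinzebulatov and R.\,Vafadar, SDEs with critical general distributional drifts: sharp solvability and blow-ups, arXiv:2506.09244.

\bibitem{KoS} V.\,F.\,Kovalenko and Yu.\,A.\,Sem\"enov, $C_0$-semigroups in $L^p(\mathbb R^d)$ and $\hat C(\mathbb R^d)$ spaces generated by the differential expression $\Delta+b\cdot\nabla$, \textit{Theory Probab. Appl.} 35 (1990).

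\bibitem{Kr} N.\,V.\,Krylov, Stochastic It\^o equations and parabolic second-order equations with singular drift, arXiv:2605.03236.

\bibitem{KrS} N.\,V.\,Krylov and M.\,V.\,Safonov, A certain property of solutions of parabolic equations with measurable coefficients, \textit{Izv. Akad. Nauk SSSR Ser. Mat.} 44 (1980).

\bibitem{MP} S.\,Mayboroda and A.\,Pacati, Elliptic theory and dimension drop for operators with divergence-free form-bounded drifts in one-sided chord-arc domains, arXiv:2610.19983.

\bibitem{MV} V.\,G.\,Maz'ya and I.\,E.\,Verbitsky, Form boundedness of the general second-order differential operator, \textit{Comm. Pure Appl. Math.} 59 (2006).

\bibitem{MNS} G.\,Metafune, L.\,Negro and C.\,Spina, Sharp kernel estimates for elliptic operators with second-order discontinuous coefficients, \textit{J. Evol. Equ.} 18 (2018).

\bibitem{MS} P.\,D.\,Milman and Yu.\,A.\,Sem\"enov, Global heat kernel bounds via desingularizing weights, \textit{J. Funct. Anal.} 212 (2004).

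\bibitem{M} J.\,Moser, A Harnack inequality for parabolic differential equations, \textit{Comm. Pure Appl. Math.} 17 (1964).

\bibitem{O} H.\,Osada, Diffusion processes with generators of generalized divergence form, \textit{J. Math. Kyoto Univ.} 27 (1987).

\bibitem{QX} Z.\,Qian and G.\,Xi, Parabolic equations with singular divergence-free drift vector fields, \textit{J. London Math. Soc.} 100 (2019).

\bibitem{Se} Yu.\,A.\,Sem\"enov, Regularity theorems for parabolic equations, \textit{J. Funct. Anal.} 231 (2006).

\bibitem{SSSZ} G.\,Seregin, L.\,Silvestre, V.\,\v Sver\'ak and A.\,Zlato\v s, On divergence-free drifts, \textit{J. Differential Equations} 252 (2012).

\bibitem{Z} Q.\,S.\,Zhang, Gaussian bounds for the fundamental solutions of $\nabla(A\nabla u)+B\nabla u-u_t=0$, \textit{Manuscripta Math.} 93 (1997).

\end{thebibliography}

\end{document}
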